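\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\sm}{\wedge}
\newcommand{\xr}{\xrightarrow}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\colim}{colim}

\title[THH of Thom spectra and the Koszul sign]
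{Topological Hochschild homology of Thom spectra\\ and the Koszul sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Basu, Sagave, and Schlichtkrull that
expresses the $R$-based topological Hochschild homology of an $R$-algebra Thom
spectrum as a Thom spectrum over a free loop space. The formula contains a twist
by the Hopf map. We show that naturality leaves only two possibilities for this
twist, and we decide between them by reading off a sign on one edge of the cyclic
bar construction of the integers.
\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a commutative ring spectrum and $M$ a loop space. It goes back to
B\"okstedt and Waldhausen that the topological Hochschild homology of the group
algebra $R\sm M_+$ over $R$ is $R\sm L(BM)_+$, where $L$ denotes the free loop
space. The Thom spectrum $T(f)$ of a loop map $f\colon M\to B\GL_1(R)$ is a
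twisted group algebra, and its topological Hochschild homology is a twisted form
of $R\sm L(BM)_+$. The twist was determined by Blumberg, Cohen, and
Schlichtkrull~\cite{BCS} when $R$ is the sphere spectrum $\bS$, and by Basu,
Sagave, and Schlichtkrull~\cite{BSS} in general. Our aim is to prove their result
with as little machinery as possible.

\subsection{Topological Hochschild homology of Thom spectra}
Write $i\colon M\simeq\Omega BM\to L(BM)$ and $c\colon BM\to L(BM)$ for the
inclusions of the based and the constant loops. If $M$ is a $2$-fold loop space,
then free loops in $BM$ can be multiplied pointwise, and
\[
s\colon M\times BM\to L(BM),\qquad s(x,y)=i(x)\cdot c(y),
\]
is an equivalence, as one sees on the fibers over $BM$. If $M$ is a $3$-fold loop
space, then precomposition with the Hopf map $S^3\to S^2$ defines a map
\[
\eta\colon BM\simeq\Omega^2B^3M\to\Omega^3B^3M\simeq M.
\]
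Thus $s$ is natural for $2$-fold loop maps and $\eta$ for $3$-fold loop maps. For
an infinite loop space $P$, written additively, and a loop map $f\colon M\to P$,
put
\[
L^\eta(Bf)\colon L(BM)\xr{L(Bf)}L(BP)\xr{s^{-1}}P\times BP\xr{\id+\eta}P.
\]
The following is \cite[Theorems~1.7 and~6.6]{BSS}.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring spectrum and let $f\colon M\to B\GL_1(R)$ be a loop
map. There are equivalences of $R$-modules
\begin{enumerate}[(i)]
\item $\THH^R(T(f))\simeq T(L^\eta(Bf))$;
\item $\THH^R(T(f))\simeq T(f)\sm_RT(\eta\circ Bf)$ if $f$ is a $2$-fold loop map;
\item $\THH^R(T(f))\simeq T(f)\sm BM_+$ if $f$ is a $3$-fold loop map.
\end{enumerate}
\end{theorem}

\subsection{The Hopf map and the Koszul sign}
As in \cite{BCS} and \cite{BSS}, we begin by commuting the Thom spectrum functor
past the cyclic bar construction. This shows that $\THH^R(T(f))$ is the Thom
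spectrum of \emph{some} map out of $L(BM)$, and the problem is to identify that
map. In \cite{BSS} this step is referred to \cite{BCS}, which in turn relies on
Schlichtkrull's analysis of the circle action by means of $\Gamma$-spaces
\cite[Section~7]{Sch}. There are two later approaches, both developed for wider
purposes. Klang~\cite{Kla} uses factorization homology and non-abelian Poincar\'e
duality. Carmeli, Cnossen, Ramzi, and Yanovski \cite[Section~7]{CCRY} interpret
$\THH$ as a trace in an $(\infty,2)$-category, write the module category of
$T(f)$ as a colimit, and apply a categorified induced character formula.

We avoid calculating the map. The unknown part of it is an operation $BP\to P$
that is defined for every infinite loop space $P$, connected or not. By the Yoneda
lemma, the only such operations are $0$ and $\eta$. To exclude $0$ we may take $P$
to be an ordinary groupoid, that of graded lines, where the question comes down to
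the sign rule for interchanging two odd lines. No circle action, duality theorem,
or theory of traces is needed. Beyond the general formalism of $\infty$-categories
and loop spaces, the only input is that $\pi_1(\bS)\cong\bZ/2$ is generated by the
Hopf map.

The device of recognizing a universal class as $\eta$ from one nonzero example is
borrowed from Carmeli, Schlank, and Yanovski \cite[Proposition~3.20]{CSY}, who use
it to find the dimension of an invertible object. Our contribution is to apply it
directly to the cyclic bar construction. Lemmas~\ref{lem:monoidal}
and~\ref{lem:free-loops} are known, and we include their short proofs. The
deduction of (ii) and (iii) from (i) follows \cite[Section~3]{BCS}.

\subsection{Notation and conventions}
We work in $\infty$-categories \cite{HA}. We write $\cS$ for spaces, $\Mod_R$ for
modules over the commutative (that is, $E_\infty$) ring spectrum $R$, and $\cG$
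for infinite loop spaces. The latter may be viewed as connective spectra, or as
symmetric monoidal $\infty$-groupoids in which all objects are invertible. Loop
spaces and loop maps are identified with grouplike monoids in $\cS$ and their
homomorphisms. A loop map $f\colon M\to P$ is an \emph{$n$-fold loop map} if $Bf$
is obtained by applying $\Omega^{n-1}$ to a based map $B^nM\to B^nP$.

\subsection{Organization}
Section~\ref{sec:Thom} reviews the Thom spectrum functor. The Hopf map is
identified in Section~\ref{sec:Hopf}, and Theorem~\ref{thm:main} follows in
Section~\ref{sec:THH}. Section~\ref{sec:quotients} is an independent supplement
with a short proof of the other theorem announced in the introduction
of~\cite{BSS}, which realizes quotients of even ring spectra as Thom spectra.

\section{Generalized Thom spectra}\label{sec:Thom}
For $P$ in $\cG$, the over-category $\cS/P$ is symmetric monoidal
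\cite[Theorem~2.2.2.4]{HA}. The product of $f\colon X\to P$ and $g\colon Y\to P$
is
\[
f\otimes g\colon X\times Y\to P,\qquad (x,y)\mapsto f(x)+g(y).
\]
By construction, an algebra in $\cS/P$ over an $\infty$-operad $\cO$ is a map of
$\cO$-algebras $X\to P$. In particular, a loop map to $P$ is a monoid in $\cS/P$.
The forgetful functor to $\cS$ is symmetric monoidal and creates colimits, so
$\otimes$ preserves colimits in each variable.

We regard $B\GL_1(R)$ as the symmetric monoidal subcategory of $\Mod_R$ formed by
the modules equivalent to $R$ and the equivalences between them.

\begin{definition}[\cite{ABGHR}]
The \emph{Thom spectrum} of $f\colon X\to B\GL_1(R)$ is the $R$-module
$T(f)=\colim\big(X\to B\GL_1(R)\to\Mod_R\big)$.
\end{definition}

The $R$-algebra structure on the Thom spectrum of a loop map comes from the next
lemma, which is due to Ando, Blumberg, and Gepner~\cite{ABG}.

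\begin{lemma}\label{lem:monoidal}
The functor $T\colon\cS/B\GL_1(R)\to\Mod_R$ is symmetric monoidal and preserves
colimits.
\end{lemma}
\begin{proof}
For any $P$ in $\cG$, straightening identifies $\cS/P$ with the presheaves on $P$,
and the points $*\to P$ with the representable ones. The points span a symmetric
monoidal full subcategory, and its monoidal structure is that of $P$. Indeed, for
every $\cO$, an $\cO$-algebra in this subcategory is a map of $\cO$-algebras
$*\to P$, which unstraightens to an $\cO$-algebra in the $\infty$-groupoid $P$.

We now use the universal property of Day convolution \cite[Proposition~4.8.1.10
and Corollary~4.8.1.12]{HA}. It is the unique symmetric monoidal structure on
presheaves that preserves colimits in each variable and makes the Yoneda embedding
symmetric monoidal, so it agrees with $\otimes$. Moreover, any symmetric monoidal
functor $P\to\Mod_R$ extends to a colimit preserving symmetric monoidal functor on
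presheaves. For the inclusion of $P=B\GL_1(R)$ this extension is $T$, because
every space over $P$ is the colimit of its points.
\end{proof}

\begin{remark}
In \cite{BSS} the functor $T$ is realized in symmetric spectra, and $\THH^R$ is
the derived cyclic bar construction there. By \cite[Theorem~1.8]{HSS}, that model
of $T$ is equivalent to the one above, compatibly with monoidal structures and
operad actions. The comparison serves only to translate the statement of
Theorem~\ref{thm:main} between the two languages and is not used in its proof.
\end{remark}

\section{The cyclic bar construction and the Hopf map}\label{sec:Hopf}
A monoid $A$ in a symmetric monoidal $\infty$-category has a cyclic bar
construction $B^{\cy}_\bullet(A)\colon[k]\mapsto A^{\otimes(k+1)}$; see
\cite[Section~III.2]{NS}. Of the two face maps $A\otimes A\to A$, the map $d_0$ is
the multiplication, and $d_1$ is the symmetry followed by the multiplication. The
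realization $B^{\cy}(A)$ is preserved by every symmetric monoidal functor that
preserves colimits. In $\Mod_R$ it is $\THH^R(A)$ by definition.

\subsection{Free loop spaces}
We first recall a classical fact \cite{BF,Goo}.

\begin{lemma}\label{lem:free-loops}
There is an equivalence $\gamma\colon B^{\cy}(M)\to L(BM)$, natural in the loop
space $M$, that restricts to $i$ on the space $M$ of $0$-simplices.
\end{lemma}
\begin{proof}
Loop spaces are the localization of simplicial groups at the weak equivalences.
It therefore suffices to construct $\gamma$ naturally when $M$ is the realization
of a simplicial group. Let $\Lambda$ be the topological groupoid with objects
$a\in M$ and a morphism $g\colon a\to g^{-1}ag$ for each $g\in M$. Then
$B^{\cy}_\bullet(M)$ is isomorphic to the nerve of $\Lambda$: the simplex
$(g_0,\dots,g_k)$ corresponds to the string of morphisms $g_1,\dots,g_k$ that
starts at $g_1\cdots g_kg_0$.

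The forgetful functor $p$ from $\Lambda$ to the one-object groupoid $M$ has a
natural automorphism whose component at $a$ is $a$. This gives a homotopy from
$Bp$ to itself, that is, a map $\gamma\colon B\Lambda\to L(BM)$ over $BM$. Here
$Bp$ is the fiber bundle associated with the conjugation action of $M$ on itself.
On the fibers over the base point, $\gamma$ is the canonical equivalence
$M\to\Omega BM$. Hence $\gamma$ is an equivalence.
\end{proof}

Let $P$ be in $\cG$. The identity of $P$ is a monoid in $\cS/P$, and its cyclic
bar construction is a map $\mu\colon B^{\cy}(P)\to P$ that restricts to the
identity on $0$-simplices. This map is natural in $P$. To see this, carry out the
same construction in $\Fun(\cG,\cS)/U$, where the forgetful functor
$U\colon\cG\to\cS$ has its tautological commutative monoid structure, and note
that products and colimits of functors are formed pointwise. We obtain a natural
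map
\[
\phi_P=\mu\circ\gamma^{-1}\colon L(BP)\to P
\qquad\text{with}\qquad\phi_P\circ i\simeq\id.
\]
A loop map $f\colon M\to P$ is a monoid in $\cS/P$ with a homomorphism to $\id_P$.
So its cyclic bar construction $B^{\cy}(f)$ in $\cS/P$ is the composite
$B^{\cy}(M)\to B^{\cy}(P)\xr{\mu}P$. By naturality, $\gamma$ is then an
equivalence
\begin{equation}\label{eq:Bcy}
B^{\cy}(f)\simeq\phi_P\circ L(Bf)\qquad\text{in }\cS/P.
\end{equation}

\subsection{Natural operations on infinite loop spaces}
Since $\cG$ is additive, each of its objects is a commutative group object in a
unique way, and a functor preserving finite products carries this structure along.
Precisely, composition with $U$ is an equivalence from the finite product
preserving functors $\cG\to\cG$ to the finite product preserving functors
$\cG\to\cS$ \cite[Corollary~2.10]{GGN}. For two such functors
$F,F'\colon\cG\to\cG$, the spaces of natural transformations therefore satisfy
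\begin{equation}\label{eq:additive}
\Nat(F,F')\simeq\Nat(UF,UF').
\end{equation}
This applies to the functors $\id$, $B$, $\Omega$, and $LB$.

\begin{lemma}\label{lem:operations}
A map of spaces $BP\to P$ that is natural in $P\in\cG$ is naturally homotopic
either to the zero map or to $\eta$.
\end{lemma}
\begin{proof}
On $\cG$ the functor $B$ is left adjoint to $\Omega$, and $U$ is corepresented by
$\Omega^\infty\bS$. Hence \eqref{eq:additive} and the Yoneda lemma give
\[
\Nat(UB,U)\simeq\Nat(B,\id)\simeq\Nat(\id,\Omega)\simeq\Nat(U,U\Omega)
\simeq\Omega\,\Omega^\infty\bS.
\]
The set of path components is $\pi_1(\bS)\cong\bZ/2$. The class of an operation is
found by taking $P=\Omega^\infty\bS$ and applying the operation to
$1\in\pi_0(P)=\pi_1(BP)$. For $\eta$ this gives the stable Hopf map, which is the
nonzero element.
\end{proof}

We can now determine $\phi_P$. Its restriction to the constant loops was first
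found, by a different method, in \cite[Section~7]{Sch}.

\begin{proposition}\label{prop:Hopf}
For every $P$ in $\cG$ and every loop map $f\colon M\to P$, there is an
equivalence $B^{\cy}(f)\simeq L^\eta(Bf)$ in $\cS/P$.
\end{proposition}
\begin{proof}
Put $\theta_P=\phi_P\circ c\colon BP\to P$. The map $\phi_P$ is additive by
\eqref{eq:additive}, and $\phi_P\circ i\simeq\id$, so
\[
\phi_P\circ s\simeq\id+\theta_P\colon P\times BP\to P.
\]
In view of \eqref{eq:Bcy}, we must show that $\theta\simeq\eta$. By
Lemma~\ref{lem:operations}, it is enough to find one $E$ in $\cG$ for which
$\theta_E$ is not null-homotopic.

Let $E$ be the groupoid of graded lines. Its objects are the integers, each has
automorphism group $\{\pm1\}$, and there are no other morphisms. It is strict
monoidal under addition of objects and multiplication of signs, and its symmetry
$m+n\to n+m$ is $(-1)^{mn}$. The inclusion of the objects $h\colon\bZ\to E$ is
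strict monoidal, hence a loop map.

Consider the edge $(1,-1)$ in $B^{\cy}(\bZ)$. Both of its ends are the vertex $0$,
so it is a loop. Its image under $B^{\cy}(h)\colon B^{\cy}(\bZ)\to E$ is the ratio
of the two isomorphisms $h(1)+h(-1)\to h(0)$ given by the face maps
$d_0,d_1\colon h\otimes h\to h$ in $\cS/E$. The first is the identity because $h$
is strict. The second is the symmetry, which is $(-1)^{1\cdot(-1)}=-1$. Thus
$B^{\cy}(h)$ is nontrivial on the fundamental group at the vertex $0$.

The equivalence $\gamma$ takes this vertex to a constant loop in $B\bZ\simeq S^1$,
and $c\colon S^1\to L(S^1)$ is an equivalence onto the component of the constant
loops. By \eqref{eq:Bcy}, the map
\[
\phi_E\circ L(Bh)\circ c\simeq\theta_E\circ Bh\colon S^1\to E
\]
is therefore nontrivial on fundamental groups. So $\theta_E$ is not
null-homotopic.
\end{proof}

\section{Topological Hochschild homology of Thom spectra}\label{sec:THH}
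We now take $P=B\GL_1(R)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:monoidal} and Proposition~\ref{prop:Hopf} give (i):
\[
\THH^R(T(f))=B^{\cy}(T(f))\simeq T(B^{\cy}(f))\simeq T(L^\eta(Bf)).
\]

If $f$ is a $2$-fold loop map, then $L(Bf)\circ s\simeq s\circ(f\times Bf)$. Hence
$s\colon M\times BM\to L(BM)$ is an equivalence from $f\otimes(\eta\circ Bf)$ to
$L^\eta(Bf)$ in $\cS/P$. Since $T$ is monoidal, this proves (ii).

If $f$ is a $3$-fold loop map, then in addition $\eta\circ Bf\simeq f\circ\eta$.
The shear map $(x,y)\mapsto(x\cdot\eta(y),y)$ is a self-equivalence of
$M\times BM$ because $M$ is grouplike. Its composite with $f\circ\pr_M$ is
$f\otimes(f\circ\eta)$ because $f$ is multiplicative. Therefore
\[
\THH^R(T(f))\simeq T(f\otimes(f\circ\eta))\simeq T(f\circ\pr_M)
\simeq T(f)\sm BM_+,
\]
where the last step uses that $T$ preserves colimits. This proves (iii).
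\end{proof}

\begin{remark}
The proof applies without change when $\Mod_R$ is replaced by any presentably
symmetric monoidal $\infty$-category and $B\GL_1(R)$ by its space of invertible
objects. This is the generality in which (i) is proved in~\cite{CCRY}.
\end{remark}

\section{Quotient spectra as Thom spectra}\label{sec:quotients}
This section reproves \cite[Theorem~1.4]{BSS} and is not needed for
Theorem~\ref{thm:main}. We construct the loop map by the obstruction argument
of~\cite{BSS}. To identify its Thom spectrum, we replace their induction over the
groups $SU(m)$ by one base change from a ring in which the sequence is regular.
Hahn and Wilson~\cite{HW} use such a base change to construct algebra structures
on quotients, and Hopkins and Lurie~\cite{HL} treat Thom spectra over tori in a
similar way.

We need two classical facts about the standard map $\Sigma\bC P^n\to SU(n+1)$;
see~\cite{Bot}. Its adjoint $\Sigma^2\bC P^n\to BSU(n+1)$ is surjective on
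integral cohomology. Its adjoint $\bC P^n\to\Omega SU(n+1)$ exhibits the
Pontryagin ring $H_*(\Omega SU(n+1))$ as the symmetric algebra on
$\widetilde H_*(\bC P^n)$.

\begin{theorem}
Let $R$ be a commutative ring spectrum whose odd homotopy groups vanish, and let
$u_j\in\pi_{2j}(R)$ for $1\leq j\leq n$. There is a loop map
$f\colon SU(n+1)\to B\GL_1(R)$ such that
$T(f)\simeq R/u_1\sm_R\dots\sm_RR/u_n$ as $R$-modules.
\end{theorem}
\begin{proof}
Choose a complex orientation $x\in\widetilde R^2(\bC P^n)$, and let
$\beta_j\in R_{2j}(\bC P^n)$ be the basis dual to the powers $x^j$. The unit
$1+\sum_ju_jx^j$ of $R^0(\bC P^n)$ defines a based map $\bC P^n\to\GL_1(R)$. Its
adjoint $\Sigma^2\bC P^n\to B^2\GL_1(R)$ extends to a map $g$ on $BSU(n+1)$,
because the relative cohomology and the homotopy of the target are both
concentrated in even degrees. Put $f=\Omega g$.

Consider the $E_2$ $R$-algebra $A=R\sm\Omega SU(n+1)_+$. Its Atiyah--Hirzebruch
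spectral sequence collapses, so $\pi_*(A)=\pi_*(R)[\beta_1,\dots,\beta_n]$. The
trivial map and $\Omega^2g$ induce $E_2$ maps $\epsilon,\psi\colon A\to R$ with
$\epsilon(\beta_j)=0$ and $\psi(\beta_j)=u_j$ for $j\geq1$. The colimit $T(f)$ is
the homotopy orbit spectrum of $\Omega SU(n+1)$ acting on $R$ through $\psi$, that
is, $T(f)\simeq R^\epsilon\sm_AR^\psi$.

Modules over an $E_2$ ring form a monoidal $\infty$-category, and base change
along an $E_2$ map is monoidal \cite[Section~7.1.2]{HA}. Let
$N=A/\beta_1\sm_A\dots\sm_AA/\beta_n$. As $\epsilon(\beta_j)=0$, the module
$N\sm_AR^\epsilon$ retracts onto its bottom cell $R$. The adjoint of the
retraction is an $A$-module map $N\to R^\epsilon$ taking $1$ to $1$. It is an
equivalence, since the $\beta_j$ form a regular sequence and hence
$\pi_*(N)=\pi_*(A)/(\beta_1,\dots,\beta_n)$. Consequently
\[
T(f)\simeq N\sm_AR^\psi\simeq R/u_1\sm_R\dots\sm_RR/u_n.\qedhere
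\]
\end{proof}

\end{document}
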